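\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\FFF{\mathbb{F}}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\Si{\Sigma}
\def\Om{\Omega}
\def\La{\Lambda}
\def\ve{\varepsilon}
\def\PP{{\cal P}}
\def\WW{{\cal W}}
\def\XX{{\cal X}}

\title{Symmetric graphs with complete quotients and order within a polynomial factor of the Moore bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is symmetric if its automorphism group permutes its arcs transitively. By the Moore bound, a graph of diameter $k$ and large valency $\De$ has at most $(1+o(1))\De^k$ vertices. We prove that there is an absolute constant $c_0$ such that, for every $k\ge2$ and infinitely many $\De$, some symmetric graph of valency $\De$ and diameter $k$ has at least $\De^k/k^{c_0}$ vertices. The Hamming graphs give only $\De^k/k^k$. For large $k$ our graphs are imprimitive and are multicovers of complete graphs.
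\end{abstract}

\section{Introduction}

This paper is concerned with the largest order of a symmetric graph of given valency and diameter. Giulietti, Marcugini, Pambianco and Zhou \cite{GMPZ} found the unitary graphs while classifying a family of symmetric graphs with complete quotients, a classification since completed in \cite{CFZ}. They pointed to this extremal problem as an application of their graphs. We show that, for every diameter, symmetric graphs come within a factor of the Moore bound that is polynomial in the diameter.

All graphs are finite, simple and undirected. An {\em arc} is an edge with a chosen direction, and a graph $\Ga$ without isolated vertices is {\em $G$-symmetric} if $G\le{\rm Aut}(\Ga)$ has a single orbit on the arcs. A $G$-invariant partition of the vertices gives a {\em quotient graph}, in which two blocks are adjacent when some edge joins them. We call $\Ga$ a {\em multicover} of the quotient if each vertex has a neighbour in every block adjacent to its own. Following \cite{Zhou-note}, let $N^{at}(\De,k)$ be the largest order of a symmetric graph of valency $\De$ and diameter at most $k$. The Moore bound (see \cite{MS}) gives
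$$
N^{at}(\De,k)\le 1+\De\sum_{i=0}^{k-1}(\De-1)^i=(1+o(1))\De^k\qquad(\De\to\infty).
$$

For arbitrary graphs and large $k$, the best lower bound was for a long time $(0.629\De)^k$, due to Canale and G\'omez \cite{CG}. Cames van Batenburg and Korsky \cite{CK} recently proved that the Moore bound is asymptotically attained for every $k$. Their graphs are built from flags and are vertex-transitive, but the general linear group has at least $2^k-1$ orbits on their arcs. Cayley graphs approaching the bound were constructed for $k=2$ in \cite{SS} and for $k=3$ in \cite{BSS}.

Much less is known for symmetric graphs, where a construction cannot be repaired by adding a few edges. Zhou \cite{Zhou-U} used the unitary graphs to obtain a lower bound of order $\De^{5/3}$ for $k=2$. He then noted \cite{Zhou-note} that Hamming graphs give $(\De+2)^2/4$, and asked whether $(1-o(1))\De^2$ can be reached for infinitely many $\De$. For general $k$ the Hamming graphs give $\De^k/k^k$, and we know of no better bound in the literature for large $\De$. Our main result replaces $k^k$ by a fixed power of $k$.

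\begin{theorem}
\label{thm:main}
There is an absolute constant $c_0$ such that, for every integer $k\ge2$,
$$
N^{at}(\De,k)\ge\frac{\De^k}{k^{c_0}}
$$
for infinitely many $\De$. For all sufficiently large $k$, this bound is achieved by symmetric multicovers of a complete graph that depends only on $k$.
\end{theorem}

In particular, for every $\ve>0$ and all large $k$, we have $N^{at}(\De,k)\ge((1-\ve)\De)^k$ for infinitely many $\De$. We make no attempt to optimize $c_0$; the proof gives the exponent $2880$ for large $k$. We do not obtain the factor $1-o(1)$, and Zhou's question for $k=2$ remains open.

The graphs are defined in Section \ref{sec:def}. A vertex has four coordinates $(x,u,w,y)$. The coordinate $x$ is a vertex of a small symmetric graph $\Si$. The coordinate $y$ records enough of a walk in $\Si$ to distinguish it from most other walks. To make this record symmetric we must allow many changes of $y$ along each edge. The coordinates $u$ and $w$, taken over a large field, supply automorphisms that permute these changes transitively. We treat $y$ in Section \ref{sec:first} and $(u,w)$ in Section \ref{sec:second}, and prove Theorem \ref{thm:main} in Section \ref{sec:proof}.

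Several ingredients are classical. The coordinate $u$ runs over a bilinear forms graph \cite{BCN}. The coordinate $w$ uses the matrices $(\lambda_i^{q^j})$ that underlie the codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}. The coordinate $y$ is a variant of a voltage assignment \cite{GT}, and covering by random translates goes back to Rogers \cite{Rog}. We also use a theorem of Fouvry \cite{Fou} and the estimates of Weil and Lang--Weil, which are stated where they are needed.

\section{Definition of the graphs}
\label{sec:def}

Until Section \ref{sec:proof} we assume that $k$ exceeds a suitable absolute constant.

\begin{lemma}
\label{lem:primes}
There are primes $r$ and $b$ such that $k^6<r\le k^9$, the order of $2$ modulo $r$ has a prime divisor which is at least $k^6$, $r\le2^b\le r^3$, and $\gcd(r-1,2^b-1)=1$.
\end{lemma}

\begin{proof}
By \cite{Fou}, for large $X$ a positive proportion of the primes $r\le X$ are such that $r-1$ has a prime divisor $p\ge X^{2/3}$. Take $X=k^9$. If $p$ does not divide the order of $2$ modulo $r$, then this order is at most $k^3$, and so $r$ divides $\prod_{i\le k^3}(2^i-1)<2^{k^6}$. This excludes at most $k^6$ primes, so $r$ exists.

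Put $B=\log_2r$. For distinct primes $b\ge B$, the numbers $2^b-1$ are pairwise coprime and all their prime divisors exceed $B$. So at most $B/\log B$ of them have a common factor with $r-1$. By the prime number theorem, $[B,3B]$ contains more primes than this.
\end{proof}

Let $\Om$ be the ring $\FFF_r\times\FFF_{2^b}$, and write its elements as $x=(x',x'')$. Put $n=|\Om|$, so that $k^{12}<n\le k^{36}$. The group $C$ of units of $\Om$ is cyclic. Let $\Si$ be the graph on $\Om$ in which $x$ and $z$ are adjacent when $z-x\in C$.

Let $q$ be the power of $2$ with $300n\le q<600n$. All fields introduced from now on have characteristic $2$. Put
$$
F=\FFF_{q^k},\qquad \La=\{v^{1-q}:v\in F^*\}.
$$
The map $v\mapsto v^{1-q}$ identifies the $1$-dimensional $\FFF_q$-subspaces of $F$ with $\La$, and
\begin{equation}
\label{eq:La}
q^{(k-1)i}\le|\La|^i\le2q^{(k-1)i}\qquad(0\le i\le k).
\end{equation}
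Let $\zeta$ be a primitive $r$th root of unity, $K=\FFF_q(\zeta)$ and $L=F(\zeta)$. Since $\log_2|F|<k^6$, Lemma \ref{lem:primes} gives $\nu:=[L:F]\ge k^6$. Fix an additive injection $\iota:\FFF_{2^b}\to\FFF_q$.

Let $A_0$ be an $\FFF_q$-space with $n^{k-79}/q<|A_0|\le n^{k-79}$, and put $A=A_0\oplus F^{k-1}$. Let $T$ be the space of functions $\Om\to A$ whose values sum to zero. Let $Q$ be a finite extension of $F$ whose order $N$ is sufficiently large in terms of $k$. Choose integers $n_0,n_1$ and $\FFF_q$-spaces $W,W'$ such that
$$
Y=T\oplus(W\oplus W')\oplus K^{n_0}\oplus L^{n_1}
$$
satisfies
\begin{equation}
\label{eq:sizes}
|W|=|A|,\quad|W'|<|K|,\quad|K^{n_0}|\ge N^2,\quad|L^{n_1}|\ge N^2,\quad|Y/W|=N^k.
\end{equation}
(Take $n_1$ minimal and then $n_0$ maximal, and let $W'$ make up the difference.)

The group $\La$ acts on $A$, trivially on $A_0$ and by scalars on $F^{k-1}$. It acts on $Y$ through its action on the values of functions in $T$, by scalars on $L^{n_1}$, and trivially on the other summands. An element $m$ of the additive group $\Om$ acts on $Y$ by replacing $f(\cdot)\in T$ with $f(\cdot-m)$, fixing $W\oplus W'$, and multiplying the last two summands by $\zeta^{m'}$.

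The graph depends on the following data, which will be chosen in Section \ref{sec:first}:
\begin{description}
\item[{\rm (D1)}] a subset $J\subseteq\Om$;
\item[{\rm (D2)}] $\FFF_q$-linear maps $\rho:Q\to W\oplus W'$, $\rho_0:Q\to K^{n_0}$ and $\tau_j^0:Q\to A_0$, and $F$-linear maps $\rho_1:Q\to L^{n_1}$ and $\tau_j^1:Q\to F^{k-1}$, where $j\in J$;
\item[{\rm (D3)}] a function $g$ from the edges of $\Si$ to $A$ with $\sum_{x\in\Om}g(x,x+\delta)=0$ for each $\delta\in C$.
\end{description}
For $s,t\in Q$, put $\tau_j(s,t)=(\tau_j^0(s),\tau_j^1(t))\in A$ if $j\in J$, and $\tau_j(s,t)=0$ otherwise. For $x,z\in\Om$ define $\theta_{xz}:Q^2\to Y$ by
\begin{align*}
\theta_{xz}(s,t)=\big(\,&m\mapsto\tau_{x-m}(s,t)+\tau_{z-m}(s,t),\ \ \iota(x''+z'')\rho(s),\\
&(\zeta^{x'}+\zeta^{z'})\rho_0(s),\ \ (\zeta^{x'}+\zeta^{z'})\rho_1(t)\,\big).
\end{align*}
For adjacent $x,z$ and $\beta\in\La$, let $\gamma_{xz}(\beta)\in T\le Y$ be the function $m\mapsto\beta\cdot g(x-m,z-m)$. Note that $\theta_{xz}=\theta_{x0}+\theta_{z0}$ and $\beta\cdot\theta_{xz}(s,t)=\theta_{xz}(s,\beta t)$. Also, $m\in\Om$ carries $\theta_{xz}$ and $\gamma_{xz}$ to $\theta_{x+m,z+m}$ and $\gamma_{x+m,z+m}$.

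We now take one copy of $Y$ for each unit. Put
$$
U=\Big\{(y_c)_{c\in C}\in W^C:\sum_cy_c=0\Big\},\qquad V=Y^C/U,
$$
so that $|V|=N^{k|C|}|A|$. For $s,t\in Q^C$ put
$$
\hat\theta_{xz}(s,t)=(\theta_{cx,cz}(s_c,t_c))_{c}+U,\qquad\hat\gamma_{xz}(\beta)=(\gamma_{cx,cz}(\beta))_c+U.
$$

Let $E_0$ be the extension of $Q$ of degree $|C|$, and let $E$ be any finite extension of $E_0$. As $C$ is cyclic, there is an isomorphism $c\mapsto\sigma_c$ from $C$ to ${\rm Gal}(E_0/Q)$. Extend each $\sigma_c$ to an automorphism of $E$. The trace from $E$ to $E_0$, followed by coordinates in a normal basis, is a $Q$-linear surjection
$$
\pi:E\to Q^C\quad\mbox{with}\quad\pi(\sigma_d(a))_c=\pi(a)_{cd}.
$$
Finally, let $\omega_0,\omega_1,\omega_2\in E_0$ be fixed by $\sigma_{-1}$. They will be chosen in Section \ref{sec:second}. Put $\omega_j=0$ for $j\ge3$, and $\eta_j(\delta)=\sigma_\delta(\omega_j)^{q^j}$ for $\delta\in C$. Tensor products are over $\FFF_q$ unless otherwise indicated.

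\begin{definition}
\label{def:graph}
The graph $\Ga(E)$ has vertex set $\Om\times(F\otimes E)\times E^k\times V$. The neighbours of $(x,u,w,y)$ are the vertices
$$
\Big(z,\ \ u+v\otimes\lambda,\ \ w+\big(v(a+\eta_j(\delta))\lambda^{q^j}\big)_{0\le j<k},\ \ y+\hat\gamma_{xz}(\beta)+\hat\theta_{xz}(s,t)\Big),
$$
where $\delta=z-x\in C$, $v\in F^*$, $\beta=v^{1-q}$, $\lambda\in E^*$, $a\in E$, and $s,t\in Q^C$ satisfy
\begin{equation}
\label{eq:link}
s+\beta^{-1}t=\pi(a).
\end{equation}
\end{definition}

The three increments are unchanged when $x$ and $z$ are exchanged, and they lie in groups of exponent $2$. So $\Ga(E)$ is undirected. It has no loops because $z\ne x$.

\begin{lemma}
\label{lem:sym}
The graph $\Ga(E)$ is a symmetric multicover of $K_r$. Its valency $\De$ is at least $|E|-1$, and it has at least $\De^k/n^{80}$ vertices.
\end{lemma}

\begin{proof}
Translations in $u$, $w$ and $y$ are automorphisms. So is the map that sends $x$ to $x+m$ and acts on each component $y_c$ by $cm\in\Om$. Hence $\Ga(E)$ is vertex-transitive. The following maps fix $(0,0,0,0)$. They are automorphisms, because each changes the parameters of an arc as indicated and preserves (\ref{eq:link}).
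\begin{itemize}
\item[(i)] For $d\in C$, send $(x,u,w,y)$ to $(dx,(1\otimes\sigma_d)u,\sigma_d(w),(y_{cd})_c)$. This replaces $\delta,\lambda,a,s,t$ by $d\delta,\sigma_d(\lambda),\sigma_d(a),(s_{cd})_c,(t_{cd})_c$.
\item[(ii)] For $f\in F^*$, send $(x,u,w,y)$ to $(x,(f\otimes1)u,fw,f^{1-q}\cdot y)$. This replaces $v,t$ by $fv,f^{1-q}t$.
\item[(iii)] For $\xi\in E^*$, send $(x,u,w,y)$ to $(x,(1\otimes\xi)u,(\xi^{q^j}w_j)_j,y)$. This replaces $\lambda$ by $\xi\lambda$.
\item[(iv)] For $h_0,h_1\in E$, let $H:F\otimes E\to E^k$ be the $\FFF_q$-linear map with $H(v\otimes\lambda)=((h_0v+h_1v^q)\lambda^{q^j})_j$. Send $(x,u,w,y)$ to
$$
(x,\ u,\ w+H(u),\ y+\hat\theta_{x0}(\pi(h_0),\pi(h_1))).
$$
This adds $h_0+\beta^{-1}h_1$, $\pi(h_0)$, $\pi(h_1)$ to $a$, $s$, $t$ respectively.
\end{itemize}
By (i)--(iii), any arc leaving $(0,0,0,0)$ can be moved to one with $\delta=1$, $v=1$ and $\lambda=1$. Now apply (iv) with $\pi(h_1)=t$ and $h_0=a+h_1$. This makes $a$, $s$ and $t$ zero. So the group generated by all these automorphisms is transitive on arcs. It preserves the partition by the value of $x'\in\FFF_r$, and each vertex has neighbours in all blocks but its own.

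The pairs $(v,\lambda)$ and $(fv,f^{-1}\lambda)$ give the same neighbour for $f\in\FFF_q^*$. Hence $|E|-1\le\De\le n|\La||E|^2N^{|C|}$. There are $n|E|^{2k}N^{k|C|}|A|$ vertices, and $|A|=|A_0|q^{k(k-1)}$. By (\ref{eq:La}), the number of vertices divided by $\De^k$ is at least $|A_0|/(2n^{k-1})\ge n^{-80}$.
\end{proof}

It remains to choose the data so that $\Ga(E)$ has diameter at most $k$ for all large $E$.

\section{Walks in the first quotient}
\label{sec:first}

A {\em walk} will always be a walk $(z_0,\ldots,z_k)$ of length $k$ in $\Si$. We write $\delta_i=z_i-z_{i-1}$ and $\hat\theta_i=\hat\theta_{z_{i-1}z_i}$. A {\em labelled walk} also carries labels $\beta_1,\ldots,\beta_k\in\La$. Its {\em weight} is $\sum_i\beta_i\cdot g(z_{i-1},z_i)\in A$. The labels are {\em independent} if $\beta_i=v_i^{1-q}$ for some $\FFF_q$-basis $v_1,\ldots,v_k$ of $F$.

Let $\phi:Y\to A$ evaluate the $T$-component at $0$, and define $\hat\phi:V\to A$ by $\hat\phi(y)=\phi(y_1)$. Then
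\begin{equation}
\label{eq:phi}
\hat\phi(\hat\gamma_{xz}(\beta))=\beta\cdot g(x,z),\qquad\mbox{and}\qquad\hat\phi\circ\hat\theta_{xz}=0\ \mbox{ if }x,z\notin J.
\end{equation}
A labelled walk is {\em good} if its vertices avoid $J$, its labels are independent, and
\begin{equation}
\label{eq:good}
\Big\{\sum_i\hat\theta_i(s_i,\beta_is_i):s_i\in Q^C\Big\}=\ker\hat\phi.
\end{equation}
Put $I_1=\{1,2\}$, $I_2=\{3,4\}$ and $I_3=\{5,\ldots,k\}$. A walk is {\em free} if $\delta_i\ne\pm\delta_j$ for $i\ne j$, and every element of $V$ has the form $\sum_i\hat\theta_i(s_i,t_i)$ with $s_i+t_i$ constant on each of $I_1$, $I_2$, $I_3$. Neither notion depends on $g$. Let $\Om_0=\{0,1\}\times\{0,1\}\subseteq\Om$. The aim of this section is the following result.

\begin{theorem}
\label{thm:first}
The data {\rm (D1)--(D3)} can be chosen so that, for each $x\in\Om_0$:
\begin{itemize}
\item[\rm (a)] there is a free walk from $x$ to $0$;
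\item[\rm (b)] every element of $A$ is the weight of a good labelled walk from $x$ to $0$.
\end{itemize}
\end{theorem}

We begin with $J$. Put $\ve=25(\log n)/k$, which tends to $0$ as $k\to\infty$. Include each element of $\Om\setminus\Om_0$ in $J$ independently with probability $\ve$. A map $z\mapsto cz-m$ with $(c,m)\in C\times\Om$ and $(c,m)\ne(1,0)$ moves at least half of $\Om$. So the number of $z\notin J$ with $cz-m\in J$ has mean at least $0.4\ve n$. Adding or removing one element of $J$ changes this number by at most $2$. Since $\ve^2n>\sqrt n$, the bounded differences inequality allows us to fix $J$ with $\ve n/2\le|J|\le2\ve n$ and
\begin{equation}
\label{eq:J}
|\{z\notin J:cz-m\in J\}|\ge\ve n/4\qquad\mbox{for all }(c,m)\ne(1,0).
\end{equation}
Fix also disjoint subsets $S_1,S_2$ of $\Om\setminus(J\cup\Om_0)$, each of size $\lceil n/k^2\rceil$.

For $Z\subseteq\Om$, let $\sim_Z$ be the equivalence relation on $\Om$ generated by the relations $z-j\sim\tilde z-j$ with $z,\tilde z\in Z$ and $j\in J$. If $Z\cap J=\emptyset$, then $\{0\}$ is a class. Call a walk with vertex set $Z$
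\begin{itemize}
\item {\em regular} if $\zeta^{(cz_1)'},\ldots,\zeta^{(cz_k)'}$ are linearly independent over $F$ for each $c\in C$;
\item {\em inner} if it is regular, $Z\cap J=\emptyset$, the classes of $\sim_Z$ are $\{0\}$ and $\Om\setminus\{0\}$, and $\sim_{cZ}$ has one class for each $c\ne1$;
\item {\em outer} if it is regular, $\delta_i\ne\pm\delta_j$ for $i\ne j$, and $\sim_{cZ}$ has one class for each $c\in C$.
\end{itemize}
For $x\in\Om_0$, let $\XX_x$ be the set of all labelled sequences with
$$
z_0=x,\quad z_1\in S_1,\quad z_2\in S_2,\quad z_3,\ldots,z_{k-1}\in\Om\setminus J,\quad z_k=0,\quad\beta_2=1.
$$
A member of $\XX_x$ is {\em admissible} if it is an inner walk, its labels are independent, and $z_3,\ldots,z_{k-1}\notin S_1\cup S_2$.

\begin{lemma}
\label{lem:walks}
For each $x\in\Om_0$, at least half of the members of $\XX_x$ are admissible, and there is an outer walk from $x$ to $0$.
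\end{lemma}

\begin{proof}
Choose a member of $\XX_x$ uniformly at random. It fails to be a walk with probability $O(k^2/r)$, and its labels are dependent with probability $O(1/q)$. One of $z_3,\ldots,z_{k-1}$ lies in $S_1\cup S_2$ with probability $O(1/k)$.

Any $\nu$ consecutive powers of $\zeta$ are independent over $F$. By averaging, an $F$-subspace of $L$ of dimension $i$ contains at most $ir/\nu$ powers of $\zeta$. Expose $z_k,z_1,z_2,\ldots$ in turn. For a given $c$, the condition for regularity then fails with probability $O(k^2/\nu)$. By Galois conjugacy, this condition depends only on the coset of $c'$ modulo the subgroup of $\FFF_r^*$ generated by $|F|$, which has order $\nu$. So regularity fails with probability $O(k^2r/\nu^2)=O(1/k)$.

Now fix $c\in C$. Start with $Z=\{z_0,z_1,z_2,0\}$ and add $z_3,\ldots,z_{k-1}$ one at a time. If $c=1$, ignore the class $\{0\}$. Suppose that $\sim_{cZ}$ currently has $M+1$ classes. At least $M$ of them have size at most $n/2$. Let $D$ be such a class, and let $z$ be the next vertex.

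If $-j\in D$ for some $j\in J$, then $D$ merges with another class whenever $cz-j\notin D$. At least $n/2-|J|$ choices of $z$ have this property. Otherwise pick $m\in D$. If $cz-m=j\in J$, then $m=cz-j$ becomes equivalent to $-j\notin D$. By (\ref{eq:J}), in both cases $D$ merges with probability at least $\ve/4$. The number of classes falls by at least half the number of classes that merge. So each step multiplies the expectation of $M$ by at most $1-\ve/8$, and after $k-3$ steps this expectation is at most $ne^{-\ve(k-3)/8}\le n^{-2}$. Summing over $c$ proves the first assertion.

For the second, choose $z_1,\ldots,z_{k-1}$ uniformly from $\Om$. The same estimates apply, with no class ignored and with $|J|\ge\ve n/2$ in place of (\ref{eq:J}). Some equality $\delta_i=\pm\delta_j$ with $i\ne j$ holds with probability $O(k^2/r)$.
\end{proof}

\begin{lemma}
\label{lem:maps}
The maps in {\rm (D2)} can be chosen so that, for each $x\in\Om_0$, there is a free walk from $x$ to $0$ and at least a quarter of the members of $\XX_x$ are admissible and good.
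\end{lemma}

\begin{proof}
Choose all the maps independently and uniformly at random. In this proof the implied constants may depend on $k$ but not on $N$.

Fix a regular labelled walk with vertex set $Z$, and fix $c\in C$. Define $\Theta_c:(Q^2)^k\to Y$ by
$$
\Theta_c((s_i,t_i)_i)=\sum_i\theta_{cz_{i-1},cz_i}(s_i,t_i).
$$
Let $\PP$ be an $\FFF_q$-subspace of $(Q^2)^k$, and let $f$ be an $\FFF_q$-linear functional on $Y$. Denote by $\PP_f$ the set of points of $\PP$ at which $f\circ\Theta_c$ vanishes for all choices of the maps. The restriction of $f\circ\Theta_c$ to $\PP$ depends linearly on the maps, so it is uniformly distributed on the dual of $\PP/\PP_f$. Hence $f$ annihilates $\Theta_c(\PP)$ with probability $|\PP_f|/|\PP|$.

Write $f=(f_T,f_W,f_0,f_1)$ according to the four summands of $Y$. Put $e_i=\zeta^{(cz_{i-1})'}+\zeta^{(cz_i)'}$. Then $e_1\ne0$, and $e_2,\ldots,e_k$ are independent over $F$ by regularity. The map $\rho_0$ extends to an arbitrary $K$-linear map on $K\otimes Q$, and $\rho_1$ extends to an arbitrary $L$-linear map on $L\otimes_FQ$. So the points of $\PP_f$ satisfy
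\begin{equation}
\label{eq:tensor}
\sum_ie_i\otimes s_i=0\ \mbox{ if }f_0\ne0,\qquad\sum_ie_i\otimes_Ft_i=0\ \mbox{ if }f_1\ne0.
\end{equation}
Each of these two equations has at most $N$ solutions in $Q^k$.

Take $\PP=\{(s_i,\beta_is_i)_i:s_i\in Q\}$, of order $N^k$. There are three kinds of functionals.

\smallskip
{\bf Case 1:} $f_0\ne0$ and $f_1\ne0$. Assume here that the labels are distinct. A nonzero solution of the first equation in (\ref{eq:tensor}) has the form $s_i=\kappa_is_1$, where $\kappa_i\in\FFF_q$, $\kappa_1=1$ and $\sum\kappa_ie_i=0$. The second equation then gives $\sum_{i\ge2}\kappa_i(\beta_i+\beta_1)e_i=0$. Thus $\kappa_i=0$ for $i\ge2$, and so $e_1=0$, a contradiction. Hence $\PP_f=0$, and $f$ annihilates $\Theta_c(\PP)$ with probability $N^{-k}$.

\smallskip
{\bf Case 2:} Exactly one of $f_0,f_1$ is nonzero. The probability is at most $N^{1-k}$. By (\ref{eq:sizes}) there are $O(N^{k-2})$ such $f$.

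\smallskip
{\bf Case 3:} $f_0=f_1=0$. There are $O(1)$ such $f$. View $f_T$ as a function $\Om\to A^*$, defined up to an additive constant. The contribution of the $i$th edge to $f\circ\Theta_c$ is
$$
\sum_{j\in J}\big(f_T(cz_{i-1}-j)+f_T(cz_i-j)\big)\big(\tau_j(s_i,\beta_is_i)\big)+\iota((c\delta_i)'')f_W(\rho(s_i)).
$$
For $s_i\ne0$, the values $\tau_j(s_i,\beta_is_i)$ and $\rho(s_i)$ can be prescribed arbitrarily. Call $f$ {\em trivial} if $f_W=0$ and $f_T$ is constant on each class of $\sim_{cZ}$. If $f$ is not trivial, then for some $i$ the space $\PP_f$ contains no nonzero point supported on the $i$th coordinate. The probability is then at most $1/N$.

\smallskip
So the nontrivial functionals of Cases 2 and 3 contribute $O(1/N)$ to the expected size of the annihilator of $\Theta_c(\PP)$.

Suppose that the labelled walk is admissible. If $c\ne1$, the only trivial functional is $0$. Since $|Y/W|=N^k$, the expected number of nonzero functionals annihilating $\Theta_c(\PP)+W$ is at most $2$. If there is one, then there are at least $q-1$. Hence
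\begin{equation}
\label{eq:c}
\Theta_c(\PP)+W=Y
\end{equation}
fails with probability at most $2/(q-1)$. If $c=1$, the trivial functionals are the $|A|$ functionals that factor through $\phi$, and they all annihilate $\Theta_1(\PP)$. The expected number of other annihilating functionals is at most $2|A|$. If there is one, then there are at least $(q-1)|A|$. Hence
\begin{equation}
\label{eq:1}
\Theta_1(\PP)=\ker\phi
\end{equation}
also fails with probability at most $2/(q-1)$.

Conditions (\ref{eq:c}) for all $c\ne1$ and (\ref{eq:1}) together imply (\ref{eq:good}). Indeed, let $(y_c)_c$ represent an element of $\ker\hat\phi$. By (\ref{eq:c}) we can add an element of $U$ so that $y_c\in\Theta_c(\PP)$ for all $c\ne1$. This changes $y_1$ by an element of $W\le\ker\phi$, so $y_1\in\Theta_1(\PP)$ by (\ref{eq:1}). The reverse inclusion follows from (\ref{eq:phi}). Thus an admissible walk fails to be good with probability at most $2n/(q-1)<1/100$. By Markov's inequality, with probability at least $0.9$, at least half of the admissible members of $\XX_x$ are good for all four $x\in\Om_0$.

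Finally, for each $x\in\Om_0$ fix an outer walk from $x$ to $0$, and give it the labels $\beta_i=1$. Let $\PP'$ consist of all $(s_i,t_i)_i$ with $s_i+t_i$ constant on each of $I_1,I_2,I_3$. Then $\PP\le\PP'$ and $|\PP'|=N^{k+3}$. If $f_0$ and $f_1$ are both nonzero, then $|\PP'_f|\le N^2$ by (\ref{eq:tensor}), so $f$ annihilates $\Theta_c(\PP')$ with probability at most $N^{-k-1}$. The other nonzero functionals are covered by Cases 2 and 3, and none of them is trivial. So with probability $1-O(1/N)$ we have $\Theta_c(\PP')=Y$ for all $c$, and then the walk is free. The lemma now follows from Lemma \ref{lem:walks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Fix maps as in Lemma \ref{lem:maps}. This gives (a), and it remains to choose $g$. Write $A=A'\oplus F$ with $A'=A_0\oplus F^{k-2}$, and write $g=(g',g'')$ accordingly. Call the edges of $\Si$ between $S_1$ and $S_2$ {\em special}. An admissible walk has distinct edges, and only its second edge is special.

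Fix $x\in\Om_0$. For a special edge $e$, let $\WW_e$ be the set of admissible good members of $\XX_x$ with second edge $e$. By Lemma \ref{lem:maps} and averaging, at least $n^2/(8k^4)$ special edges satisfy
\begin{equation}
\label{eq:rich}
|\WW_e|\ge\tfrac18(n-|J|)^{k-3}|\La|^{k-1}\ge n^{k-79}q|F|^{k-2}\ge q|A'|.
\end{equation}
Here we used (\ref{eq:La}) and $(1-2\ve)^k\ge e^{-3\ve k}=n^{-75}$.

On the non-special edges put $g''=0$, and choose the values of $g'$ independently and uniformly at random. The {\em partial weight} of a member of $\WW_e$ is $\sum_{i\ne2}\beta_i\cdot g'(z_{i-1},z_i)$. Let $X_e\subseteq A'$ be the set of these partial weights. If two members of $\WW_e$ have different vertex sequences, then their paths $z_2,\ldots,z_k$ have different edge sets. Their partial weights therefore agree with probability $1/|A'|$. If they have the same vertices but different labels, this probability is at most $|F|^{2-k}$. By (\ref{eq:La}), for $e$ satisfying (\ref{eq:rich}) the expected number of ordered pairs with equal partial weights is at most
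$$
|\WW_e|\big(1+2q+|\WW_e|/|A'|\big)\le4|\WW_e|^2/|A'|.
$$
By the inequalities of Markov and Cauchy--Schwarz, $|X_e|\ge|A'|/400$ with probability at least $0.99$. Call $e$ {\em dense for $x$} when this holds. By Markov's inequality again, we may fix $g'$ on the non-special edges so that each $x\in\Om_0$ has at least $n^2/(16k^4)>4qk^3$ dense edges.

Let $R\subseteq F$ consist of $0$ and a set of coset representatives for $\La$ in $F^*$, so that $|R|=q$. Choose pairwise disjoint sets $D(x,h)$, for $x\in\Om_0$ and $h\in R$, each consisting of $k^3$ edges that are dense for $x$. Put $g''=h$ on $D(x,h)$ and $g''=0$ on the remaining special edges. Choose $g'$ independently and uniformly on all special edges. Since $\beta_2=1$, the members of $\WW_e$ with $e\in D(x,h)$ have all the weights in $(X_e+g'(e))\times\{h\}$. The probability that some element of $A'\times R$ is missed for some $x$ is at most
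$$
4q|A'|(1-1/400)^{k^3}<1,
$$
because $\log|A'|=O(k^2\log k)$. Fix a choice for which none is missed. Multiplying all labels of a walk by $\beta\in\La$ preserves goodness and applies $\beta$ to the weight. So every element of $A$ occurs as a weight.

To obtain the condition in (D3), fix $j\in J$. For each pair $\{\delta,-\delta\}\subseteq C$, redefine $g$ on the edge $\{j,j+\delta\}$ so that the relevant sum vanishes. Good walks avoid $J$, so their weights do not change.
\end{proof}

\section{Walks in a second quotient}
\label{sec:second}

We now forget the coordinate $y$. A walk of $\Si$, together with parameters $v_i\in F^*$, $\lambda_i\in E^*$ and $a_i\in E$, changes the second and third coordinates by
\begin{equation}
\label{eq:uw}
u=\sum_{i=1}^kv_i\otimes\lambda_i,\qquad w_j=\sum_{i=1}^kv_i(a_i+\eta_j(\delta_i))\lambda_i^{q^j}\quad(0\le j<k).
\end{equation}
We solve these equations when the tensor $u$ has rank less than $k$.

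We use two standard facts \cite[Section 3.4]{LN}. Let $\mu_1,\ldots,\mu_d\in E$ be independent over $\FFF_q$, where $d\le k$. Then the $d$ columns $(\mu_i^{q^j})_{0\le j<k}$ are independent over $E$. Moreover, the monic polynomial whose roots are the elements of the $\FFF_q$-span of the $\mu_i$ has the form $\sum_{j=0}^dP_j(\mu)X^{q^j}$. Here $P_j$ is a homogeneous polynomial of degree $q^d-q^j$, and $P_0(\mu)\ne0$ exactly when the $\mu_i$ are independent.

We choose $\omega_0,\omega_1,\omega_2$ in the fixed field of $\sigma_{-1}$ in $E_0$ so that:
\begin{description}
\item[{\rm (O1)}] $\sigma_c(\omega_0)\ne\sigma_d(\omega_0)$ whenever $c\ne\pm d$;
\item[{\rm (O2)}] if $d_1,\ldots,d_5\in C$ are distinct modulo $\pm1$ and $\kappa\in\FFF_q^5$ is not constant, then $(1,\ldots,1)$, $\kappa$ and the three vectors $(\sigma_{d_i}(\omega_j))_{i}$, $j=0,1,2$, are linearly independent.
\end{description}
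These conditions say that certain nonzero polynomials in the conjugates of the $\omega_j$ do not vanish. The number and the degrees of these polynomials do not depend on $N$. The conjugates of an element of the fixed field are obtained from its coordinates over $Q$ by an invertible linear substitution. So a suitable choice exists, as $N=|Q|$ is large.

\begin{theorem}
\label{thm:second}
Let $E$ be sufficiently large, and fix a walk with $\delta_i\ne\pm\delta_j$ for $i\ne j$. Let $u\in F\otimes E$ and $w\in E^k$.
\begin{itemize}
\item[\rm (a)] If $0<{\rm rank}(u)<k$, then there are $v_1,\ldots,v_k$ for which $(\pi(a_1),\ldots,\pi(a_k))$ takes every value in $(Q^C)^k$ as $(\lambda_i,a_i)_i$ runs over the solutions of {\rm (\ref{eq:uw})}.
\item[\rm (b)] If $u=0$, then {\rm (\ref{eq:uw})} has a solution with all $v_i=1$ and $\sum_{i\in I_l}\lambda_i=0$ for $l=1,2,3$.
\end{itemize}
\end{theorem}

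\begin{proof}
(a) Write $u$ as a sum of ${\rm rank}(u)$ simple tensors. Split the first of them into several with the same left factor. In this way we obtain $u=\sum_{i=1}^kv_i\otimes\lambda_i$ with $v_1=v_2$ and with $\lambda_1,\ldots,\lambda_k$ independent over $\FFF_q$. Keep $\mu_2=\lambda_1+\lambda_2$ and $\mu_i=\lambda_i$ ($i\ge3$) fixed, and let $\lambda_1=\xi$ vary. This does not change $u$. The equations for $w$ become
\begin{equation}
\label{eq:xi}
\alpha_1\xi^{q^j}+\sum_{i\ge2}\alpha_i\mu_i^{q^j}=w'_j+d_j\xi^{q^j}\qquad(0\le j<k).
\end{equation}
Here $\alpha_1=v_1(a_1+a_2)$, $\alpha_i=v_ia_i$ for $i\ge2$, $d_j=v_1(\eta_j(\delta_1)+\eta_j(\delta_2))$, and the $w_j'$ do not depend on $\xi$. We have $d_0\ne0$ by (O1), and $d_j=0$ for $j\ge3$.

Put $P_j=P_j(\mu_2,\ldots,\mu_k)$. The determinant of (\ref{eq:xi}) is a nonzero constant times $\sum_jP_j\xi^{q^j}$. So the solution $\alpha(\xi)$ is a vector of rational functions, of degrees bounded in terms of $q$ and $k$. Its finite poles are simple and lie among the $q^{k-1}$ points $\xi=\sum_{i\ge2}\kappa_i\mu_i$ with $\kappa_i\in\FFF_q$. At such a point its residue lies in the kernel of the matrix of (\ref{eq:xi}), and so is a multiple of $(1,\kappa_2,\ldots,\kappa_k)$. Moreover,
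$$
\alpha_1(\xi)=\frac{\sum_jP_j(w_j'+d_j\xi^{q^j})}{\sum_jP_j\xi^{q^j}}.
$$
The numerator has degree at most $q^2$, and it is nonzero since $P_0d_0\ne0$. So the residue vanishes at no more than $q^2$ of these points.

Let $f$ be a nonzero linear form on $E^k$. It vanishes on at most $q^{k-2}$ of the vectors $(1,\kappa_2,\ldots,\kappa_k)$. Since $q^{k-2}+q^2<q^{k-1}$, the function $f(\alpha(\xi))$ has a simple pole. We now use Weil's estimate (see \cite{MM}). It states that, if $\psi$ is a nontrivial additive character of $E$ and $R\in E(\xi)$ has a simple pole, then the sum of $\psi(R(\xi))$ over the non-poles $\xi\in E$ is $O(|E|^{1/2})$. The implied constant depends only on the degree of $R$.

Every nontrivial character of $(Q^C)^k$, evaluated at $(\pi(a_i))_i$, has the form $\psi(f(\alpha))$ with $f\ne0$. The group $(Q^C)^k$ does not depend on $E$. So, for large $E$, the vector $(\pi(a_i))_i$ takes every value as $\xi$ runs over the elements outside the span of $\mu_2,\ldots,\mu_k$. For these $\xi$ all $\lambda_i$ are nonzero.

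(b) The three conditions on $\lambda$ give $u=0$. They leave $k-3$ free coordinates $\mu=(\lambda_i)_{i\ne2,4,k}$. If these are independent over $\FFF_q$, then all $\lambda_i$ are nonzero. Define linear forms
$$
\ell_j(\mu)=\sum_{i=1}^k\sigma_{\delta_i}(\omega_j)\lambda_i,
$$
so that $\ell_j=0$ for $j\ge3$. Write $w_j=\bar w_j^{\,q^j}$. We need $\mu$ with $P_0(\mu)\ne0$ such that the vector $((\bar w_j+\ell_j(\mu))^{q^j})_j$ lies in the span of the $k-3$ columns $(\mu_i^{q^j})_j$. This span is the common kernel of the three independent forms $(X_j)_j\mapsto\sum_jP_j(\mu)^{q^l}X_{j+l}$, $l=0,1,2$. After taking $q^l$th roots, the conditions become the equations
\begin{equation}
\label{eq:var}
\sum_{j=0}^{k-3}P_j(\mu)\big(\xi\bar w_{j+l}+\ell_{j+l}(\mu)\big)^{q^j}=0\qquad(l=0,1,2)
\end{equation}
with $\xi=1$. They are homogeneous in $(\mu,\xi)$, so any solution over $E$ with $\xi P_0(\mu)\ne0$ will do.

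Suppose that a combination $f_0\ell_0+f_1\ell_1+f_2\ell_2$ with $f_j\in E$ has all its coefficients in $\FFF_q$. Then the vector $(\sum_jf_j\sigma_{\delta_i}(\omega_j))_{i\in I_3}$ is the sum of a constant vector and a vector over $\FFF_q$. By (O2), $f_0=f_1=f_2=0$. Thus $\ell_0,\ell_1,\ell_2$ are independent, and their common kernel lies in no hyperplane defined over $\FFF_q$. As $E$ is large, this kernel contains a point $\mu^*$ with $P_0(\mu^*)\ne0$.

The point $(\mu^*,0)$ satisfies (\ref{eq:var}). The differentials of the three equations at this point are $P_0(\mu^*)(\bar w_l\,d\xi+d\ell_l)$. These three and $d\xi$ are linearly independent. So $(\mu^*,0)$ is a smooth rational point of the variety (\ref{eq:var}). The unique geometric component through it is therefore defined over $E$. This component has dimension $k-5$, has degree bounded in terms of $q$ and $k$, and is not contained in the hypersurface $\xi P_0(\mu)=0$.

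By the Lang--Weil estimate \cite{LW}, an absolutely irreducible variety of dimension $d$ over $E$ has $|E|^d+O(|E|^{d-1/2})$ rational points. Only $O(|E|^{d-1})$ of them lie on a hypersurface that does not contain the variety. The constants depend only on the degrees and the number of variables. So the required solution exists once $|E|$ exceeds a bound that does not depend on $w$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Let $k$ be large. Choose the data as in Theorem \ref{thm:first}, and let $E$ be large enough for Theorem \ref{thm:second}. We show that any two vertices of $\Ga(E)$ are joined by a walk of length $k$.

The automorphisms in the proof of Lemma \ref{lem:sym} induce all maps $x\mapsto cx+m$ on $\Om$. So we may assume that the two vertices are $(x,0,0,0)$ and $(0,u,w,y)$ with $x\in\Om_0$. We need a walk from $x$ to $0$ in $\Si$, a solution of (\ref{eq:uw}), and $s_i,t_i\in Q^C$ such that
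\begin{equation}
\label{eq:y}
s_i+\beta_i^{-1}t_i=\pi(a_i)\quad(1\le i\le k),\qquad\sum_i\hat\theta_i(s_i,t_i)=y+\sum_i\hat\gamma_{z_{i-1}z_i}(\beta_i),
\end{equation}
where $\beta_i=v_i^{1-q}$.

\medskip
{\bf Case (i)}~${\rm rank}(u)=k$. By Theorem \ref{thm:first}(b) there is a good labelled walk from $x$ to $0$ of weight $\hat\phi(y)$. Let $v_1,\ldots,v_k$ be a basis of $F$ giving its labels. Then $u=\sum v_i\otimes\lambda_i$ with the $\lambda_i$ independent over $\FFF_q$. So the matrix $(\lambda_i^{q^j})$ is invertible, and (\ref{eq:uw}) can be solved for the $a_i$. Put $t_i=\beta_i(s_i+\pi(a_i))$. The last equation of (\ref{eq:y}) becomes
$$
\sum_i\hat\theta_i(s_i,\beta_is_i)=y+\sum_i\hat\gamma_{z_{i-1}z_i}(\beta_i)+\sum_i\hat\theta_i(0,\beta_i\pi(a_i)).
$$
The right-hand side lies in $\ker\hat\phi$ by (\ref{eq:phi}). So suitable $s_i$ exist by (\ref{eq:good}).

\medskip
{\bf Case (ii)}~$0<{\rm rank}(u)<k$. Take a free walk from $x$ to $0$, and take $v_1,\ldots,v_k$ from Theorem \ref{thm:second}(a). Since the walk is free, the last equation of (\ref{eq:y}) has a solution $(s_i,t_i)_i$. Theorem \ref{thm:second}(a) then gives a solution of (\ref{eq:uw}) with $\pi(a_i)=s_i+\beta_i^{-1}t_i$ for all $i$.

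\medskip
{\bf Case (iii)}~$u=0$. Take a free walk from $x$ to $0$, and a solution $(\lambda_i,a_i^*)_i$ from Theorem \ref{thm:second}(b). Here all $\beta_i=1$. Since the walk is free, the last equation of (\ref{eq:y}) has a solution of the form $(s_i,t_i)=(\pi(a_i^*)+\tilde s_i,\tilde t_i)$, with $\tilde s_i+\tilde t_i$ constant on each $I_l$. Write this constant as $\pi(h_l)$, and put $a_i=a_i^*+h_l$ for $i\in I_l$. Then (\ref{eq:y}) holds. Equations (\ref{eq:uw}) still hold, because $\sum_{i\in I_l}\lambda_i^{q^j}=0$.

\medskip
Thus $\Ga(E)$ has diameter at most $k$. By Lemma \ref{lem:sym}, it is a symmetric multicover of $K_r$ with at least $\De^k/n^{80}\ge\De^k/k^{2880}$ vertices, and its valency $\De$ tends to infinity with $|E|$. This proves the theorem for all $k\ge k_0$, where $k_0$ is an absolute constant.

For $2\le k<k_0$, the Hamming graph $H(k,m)$ is symmetric of diameter $k$ and valency $\De=k(m-1)$, and it has $m^k>\De^k/k^{k_0}$ vertices. So we may take $c_0=\max\{2880,k_0\}$. \qed

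\begin{remark}
Most of the loss in Theorem \ref{thm:main} arises because Case (i) uses only walks that avoid $J$, and these form a proportion $k^{-O(1)}$ of all walks. We do not know whether $\limsup_{\De\to\infty}N^{at}(\De,k)/\De^k$ is bounded below by a positive constant independent of $k$, or whether it equals $1$ for some $k\ge2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSS}
M.~Bachrat\'y, J.~\v{S}iagiov\'a and J.~\v{S}ir\'a\v{n}, Asymptotically approaching the Moore bound for diameter three by Cayley graphs, {\em J. Combin. Theory Ser. B} {\bf 134} (2019), 203--217.

\bibitem{BCN}
A.~E.~Brouwer, A.~M.~Cohen and A.~Neumaier, {\em Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{CK}
W.~Cames van Batenburg and S.~Korsky, Asymptotically attaining the Moore bound, arXiv:2608.03965, 2026.

\bibitem{CG}
E.~A.~Canale and J.~G\'omez, Asymptotically large $(\Delta,D)$-graphs, {\em Discrete Appl. Math.} {\bf 152} (2005), 89--108.

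\bibitem{CFZ}
Y.~Q.~Chen, T.~Fang and S.~Zhou, Affine flag graphs and classification of a family of symmetric graphs with complete quotients, arXiv:1908.01273, 2019.

\bibitem{Del}
P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, {\em J. Combin. Theory Ser. A} {\bf 25} (1978), 226--241.

\bibitem{Fou}
\'E.~Fouvry, Th\'eor\`eme de Brun--Titchmarsh; application au th\'eor\`eme de Fermat, {\em Invent. Math.} {\bf 79} (1985), 383--407.

\bibitem{Gab}
E.~M.~Gabidulin, Theory of codes with maximum rank distance, {\em Problems Inform. Transmission} {\bf 21} (1985), 1--12.

\bibitem{GMPZ}
M.~Giulietti, S.~Marcugini, F.~Pambianco and S.~Zhou, Unitary graphs and classification of a family of symmetric graphs with complete quotients, {\em J. Algebraic Combin.} {\bf 38} (2013), 745--765; arXiv:1503.06923.

\bibitem{GT}
J.~L.~Gross and T.~W.~Tucker, {\em Topological Graph Theory}, Wiley, New York, 1987.

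\bibitem{LW}
S.~Lang and A.~Weil, Number of points of varieties in finite fields, {\em Amer. J. Math.} {\bf 76} (1954), 819--827.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, {\em Finite Fields}, 2nd ed., Cambridge University Press, Cambridge, 1997.

\bibitem{MS}
M.~Miller and J.~\v{S}ir\'a\v{n}, Moore graphs and beyond: a survey of the degree/diameter problem, {\em Electron. J. Combin.}, Dynamic Survey DS14, 2nd ed., 2013.

\bibitem{MM}
C.~J.~Moreno and O.~Moreno, Exponential sums and Goppa codes: I, {\em Proc. Amer. Math. Soc.} {\bf 111} (1991), 523--531.

\bibitem{Rog}
C.~A.~Rogers, A note on coverings, {\em Mathematika} {\bf 4} (1957), 1--6.

\bibitem{SS}
J.~\v{S}iagiov\'a and J.~\v{S}ir\'a\v{n}, Approaching the Moore bound for diameter two by Cayley graphs, {\em J. Combin. Theory Ser. B} {\bf 102} (2012), 470--473.

\bibitem{Zhou-U}
S.~Zhou, Unitary graphs, {\em J. Graph Theory} {\bf 75} (2014), 37--47; arXiv:1503.06920.

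\bibitem{Zhou-note}
S.~Zhou, A note on the degree-diameter problem for arc-transitive graphs, arXiv:1312.6337, 2013.

\end{thebibliography}

\end{document}
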